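\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\title{Obstructions for coloring and list coloring in hereditary classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the hereditary graph classes that contain, for every $k$, only finitely many minimal obstructions to list $k$-coloring. It turns out to be enough to consider lists of size at most two. From this we derive two dichotomies for two forbidden induced subgraphs. First, there are finitely many $k$-vertex-critical $(P_5,H)$-free graphs for every $k$ if and only if, for some $q\ge3$, the complement of $H$ is an induced subgraph of the $(q-1)$st power of the path on $3q+2$ vertices. This solves a problem of Beaton and Cameron. Second, for each $t\ge 11$ we determine all $H$ for which there are finitely many $k$-vertex-critical $(P_t,H)$-free graphs for every $k$.

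\medskip
\noindent\textbf{Keywords:} graph coloring, critical graph, induced subgraph.
\end{abstract}

\section{Introduction}

Let $G$ be a graph, and let $L$ assign to each vertex a subset of $\{1,\dots,k\}$. The pair $(G,L)$ is \emph{colorable} if $G$ has a proper coloring in which every vertex $v$ gets a color from $L(v)$. It is a \emph{minimal list-$k$-obstruction} if it is not colorable but becomes colorable when any vertex is deleted. If this happens with all lists equal to $\{1,\dots,k\}$, then $G$ is \emph{$(k+1)$-vertex-critical}.

We say that $G$ \emph{contains} $H$ if $H$ is isomorphic to an induced subgraph of $G$, and that $G$ is \emph{$H$-free} otherwise. A class is \emph{hereditary} if it is closed under taking induced subgraphs. We write $P_t$ and $C_t$ for the path and the cycle on $t$ vertices, and $+$ for disjoint union.

If a hereditary class has only finitely many minimal obstructions, then non-colorability in the class has certificates of bounded size. For three colors and one forbidden induced subgraph, the cases in which this happens were determined in~\cite{CGSZ}.

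\begin{theorem}[Chudnovsky, Goedgebeur, Schaudt and Zhong~\cite{CGSZ}]\label{thm:cgsz}
The number of $H$-free $4$-vertex-critical graphs is finite exactly when $H$ is contained in $P_6$, in $2P_3$, or in some $P_4+sP_1$. The number of $H$-free minimal list-$3$-obstructions is finite exactly when $H$ is contained in $P_6$ or in some $P_4+sP_1$.
\end{theorem}

The dichotomy for more colors was completed this year.

\begin{theorem}[Rz\k{a}\.zewski~\cite{Rz}]\label{thm:rz}
For $k\ge5$, the number of $H$-free $k$-vertex-critical graphs is finite exactly when $H$ is contained in some $P_4+sP_1$.
\end{theorem}

This leaves the classes defined by two or more forbidden induced subgraphs, which are the subject of this paper.

\subsection{Our contribution}

Call a hereditary class \emph{tame} if, for every $k$, it contains only finitely many minimal list-$k$-obstructions. A tame class contains only finitely many $k$-vertex-critical graphs for every $k$.

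A \emph{$k$-thread} is a graph with vertices $x_1,\dots,x_m$, together with colors $b_1,\dots,b_m\in\{1,\dots,k\}$, such that
\begin{enumerate}[(T1)]
\item $x_i$ is adjacent to $x_{i+1}$ for every $i<m$, and
\item if $i<j$ and $b_i=b_j$, then $x_i$ is adjacent neither to $x_j$ nor (if $j<m$) to $x_{j+1}$.
\end{enumerate}
Our first result applies to every hereditary class.

\begin{theorem}\label{thm:main}
For a hereditary class $\mathcal C$ the following are equivalent.
\begin{enumerate}[(a)]
\item $\mathcal C$ is tame.
\item For every $k$, the class $\mathcal C$ contains only finitely many minimal list-$k$-obstructions in which all lists have size at most two.
\item For every $k$, the $k$-threads in $\mathcal C$ have a bounded number of vertices.
\end{enumerate}
\end{theorem}

We use it to obtain two explicit dichotomies. Let $B_s$ be obtained from $K_{s,s}$ by attaching one pendant vertex to a vertex of each side, and then adding $s$ isolated vertices.

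\begin{theorem}\label{thm:Pt}
If $H$ is contained in some $B_s$, then the class of $(P_t,H)$-free graphs is tame for every $t$. If $H$ is contained in no $B_s$, then this class is not tame for any $t\ge8$, and for some $k$ there are infinitely many $k$-vertex-critical $(P_{11},H)$-free graphs.
\end{theorem}

The graph $B_s$ contains $P_4+sP_1$, and $(P_4+sP_1)$-free graphs are $P_{2s+4}$-free. So the finiteness statements for $P_4+sP_1$ in Theorems~\ref{thm:cgsz} and~\ref{thm:rz} are special cases of Theorem~\ref{thm:Pt}.

Let $Q_q$ be the graph on $\{0,1,\dots,3q+1\}$ in which $i$ and $j$ are adjacent if $|i-j|\ge q$.

\begin{theorem}\label{thm:P5}
Let $F$ be $P_5$ or $2P_2$. For a graph $H$ the following are equivalent.
\begin{enumerate}[(a)]
\item For every $k$ there are only finitely many $k$-vertex-critical $(F,H)$-free graphs.
\item The class of $(F,H)$-free graphs is tame.
\item $H$ is contained in $Q_q$ for some $q\ge3$.
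\end{enumerate}
\end{theorem}

These results concern all $k$ at once, and they do not characterize finiteness for a single $k$. In particular, they do not recover the cases $P_6$ and $2P_3$ of Theorem~\ref{thm:cgsz}. We do not know whether (a) and (b) of Theorem~\ref{thm:main} are equivalent for each fixed $k$, since our proof passes from $k$ to $k(k-1)$ colors. The classification of $(P_t,H)$-free classes remains open for $t=6,7$ in the list setting, and for $6\le t\le10$ for vertex-critical graphs. Finally, the proofs of Theorems~\ref{thm:Pt} and~\ref{thm:P5} use compactness and give no explicit bounds, whereas \cite{Rz} gives the bound $2^{O(k^2)}$ on the order of the obstructions for $P_4+sP_1$.

\subsection{Previous work}

Cameron, Goedgebeur, Huang and Shi~\cite{CGHS} decided for which four-vertex graphs $H$ there are finitely many $k$-vertex-critical $(P_5,H)$-free graphs, and asked about five-vertex graphs. Many papers have dealt with individual cases, recently the bull~\cite{BH} and the chair and the cricket~\cite{Joo}; see~\cite{BC} for a list.

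The work closest to Theorem~\ref{thm:P5} is that of Beaton and Cameron~\cite{BC}. They settled all bipartite $H$, as well as complete bipartite graphs with an added edge. They then asked for which other $H$ finiteness holds for every $k$, and Theorem~\ref{thm:P5} answers this question.

After~\cite{BC}, the open five-vertex cases were $\overline{P_3+2P_1}$, $K_5-e$ and $K_5$. The first two are induced in $Q_q$ by $\{0,1,q,2q,3q\}$ and $\{0,1,q+1,2q+1,3q+1\}$, so finiteness holds for them for every $k$. For $K_5$ it fails at $k=5$, and we say nothing about individual larger $k$.

For paths of arbitrary length, Kami\'nski and Pstrucha~\cite{KP} proved finiteness for $(P_t,K_{s,s})$-free graphs. This is also a special case of Theorem~\ref{thm:Pt}.

Threads are modeled on the propagation paths that are used in~\cite{CGSZ} for three colors and lists of size at most two. To find them, we combine the precoloring step of~\cite{CGSZ} with the idea behind Gy\'arf\'as's path argument~\cite{Gya}. The Ramsey argument in Claim~\ref{clm:edge} follows Galvin, Rival and Sands~\cite{GRS}.

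\subsection{Structure of the paper}

Section~\ref{sec:prelim} sets up the notation and the tools for infinite threads. Section~\ref{sec:threads} relates threads to obstructions. In Sections~\ref{sec:Pt} and~\ref{sec:P5} we find unavoidable induced subgraphs of long $P_t$-free and $P_5$-free threads. Section~\ref{sec:nec} provides the infinite families needed for necessity, and Section~\ref{sec:together} deduces the three theorems.

\section{Preliminaries}\label{sec:prelim}

Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. When we list the vertices of a $P_5$, we list them in path order. A \emph{segment} of a thread is a set of consecutive vertices with their colors; it is again a thread.

\subsection{Infinite threads}

Infinite $k$-threads $x_1,x_2,\dots$ are also defined by (T1) and (T2). Such a thread is \emph{recurrent} if every finite word that occurs in $b_1b_2\cdots$ occurs in every sufficiently long block of consecutive terms.

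\begin{lemma}\label{lem:recurrent}
Suppose that a family of $k$-threads has arbitrarily long members. Then there is a recurrent infinite $k$-thread, every finite segment of which is a copy of a segment of a member of the family.
\end{lemma}

\begin{proof}
K\H{o}nig's lemma gives an infinite thread whose finite segments are such copies. By Birkhoff's recurrence theorem (see~\cite[Chapter~1]{Fur}), there is an infinite word $\beta$ that is recurrent in the above sense and whose finite blocks all occur in the color sequence of this thread. Apply K\H{o}nig's lemma again, now to the segments whose color sequence is a prefix of $\beta$.
\end{proof}

Fix an infinite thread. A \emph{direction} is a non-principal ultrafilter on the set of indices. For a direction $u$ and $j\in\mathbb Z$, let $u+j$ be the translate of $u$ by $j$. Let $b(u)$ be the color that $x_n$ has for $u$-almost all $n$.

For directions $u$ and $v$, put $e(u,v)=1$ if, for $u$-almost all $m$, the vertex $x_m$ is adjacent to $x_n$ for $v$-almost all $n$. Otherwise put $e(u,v)=0$. By (T2),
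\begin{equation}\label{eq:color}
b(u)=b(v)\quad\text{implies}\quad e(u,v)=e(u,v+1)=0 .
\end{equation}
In particular $e(u,u)=e(u,u+1)=0$. We write $u\to v$ if $e(u,v)=0$ and $e(v,u)=1$.

If the thread is recurrent, then for every $u$ the finite words occurring in $(b(u+j))_{j\in\mathbb Z}$ are exactly those occurring in $b_1b_2\cdots$. In this case we fix $\ell\ge2$ such that any $\ell$ consecutive vertices carry all the colors in use. Then so do any $\ell$ consecutive translates of a direction.

\begin{lemma}\label{lem:sample}
Let $u_1,\dots,u_p$ be directions, not necessarily distinct. Let $U_i\in u_i$ for each $i$, and let $r\ge0$. Then there are $n_i\in U_i$, with $n_1>r$ and $n_{i+1}>n_i+2r$, such that for all $i<j$ and $|a|,|c|\le r$,
\[
x_{n_i+a}\text{ is adjacent to }x_{n_j+c}\quad\Longleftrightarrow\quad e(u_i+a,u_j+c)=1 .
\]
\end{lemma}

\begin{proof}
Choose $n_1,\dots,n_p$ in order. We require that $n_i\in U_i$ be large enough and have the stated adjacencies with the earlier choices. We also require, for each $j>i$, that $u_j$-almost all candidates for $n_j$ have the stated adjacencies with it. These are finitely many conditions, and each holds for $u_i$-almost all $n_i$.
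\end{proof}

We call this \emph{sampling} $(u_1,\dots,u_p)$, and say that $x_{n_i+a}$ has \emph{type} $u_i+a$. Unless we mention neighboring vertices, we take $r=0$ and denote the sampled vertices by $w_1,\dots,w_p$. Vertices sampled with the same type are non-adjacent. If $u\to v$, then a vertex of type $u$ and one of type $v$ are adjacent exactly when the one of type $v$ comes first.

\section{Obstructions and threads}\label{sec:threads}

This section proves the two lemmas behind Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:find}
Every minimal list-$k$-obstruction with more than $N_m=1+k+\dots+k^{m-1}$ vertices contains a $k$-thread on $m$ vertices.
\end{lemma}

\begin{proof}
Let $(G,L)$ be such an obstruction, and let $x$ be any vertex. We show by induction on $m$ that the thread can be chosen with $x_1=x$, with $b_i\in L(x_i)$ for all $i$, and with $b_i\in L(x_{i+1})$ for all $i<m$. Since $G$ has at least two vertices, no list is empty. This settles the case $m=1$.

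Let $m\ge2$. For $c\in L(x)$, let $L_c$ be obtained from $L$ by removing $c$ from the lists of the neighbors of $x$. Then $(G\setminus x,L_c)$ is not colorable, so it contains a minimal obstruction $(G_c,L_c)$. The subgraph induced by $x$ and all the $G_c$ is not colorable from $L$, and hence it is all of $G$. Since $N_m=1+kN_{m-1}$, some $G_c$ has more than $N_{m-1}$ vertices. Fix this $c$.

The pair $(G_c,L)$ is colorable and $(G_c,L_c)$ is not. Therefore $G_c$ has a vertex $x_2$ that is adjacent to $x$ and has $c\in L(x_2)$. Apply the induction hypothesis to $(G_c,L_c)$ and $x_2$ to get a thread $x_2,\dots,x_m$, and put $x_1=x$ and $b_1=c$.

Only (T2) for $i=1$ needs checking. If $b_j=c$ with $j\ge2$, then $c$ belongs to $L_c(x_j)$ and, if $j<m$, to $L_c(x_{j+1})$. So neither vertex is adjacent to $x$.
\end{proof}

\begin{lemma}\label{lem:lists}
Every $k$-thread on $m\ge2$ vertices can be given lists of size at most two that make it a minimal list-$k(k-1)$-obstruction.
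\end{lemma}

\begin{proof}
As colors we use the ordered pairs of distinct elements of $\{1,\dots,k\}$. Put $\gamma_i=(b_i,b_{i+1})$ for $i<m$. Let $L(x_1)=\{\gamma_1\}$, let $L(x_m)=\{\gamma_{m-1}\}$, and let $L(x_i)=\{\gamma_{i-1},\gamma_i\}$ for $1<i<m$. In any coloring, $x_i$ is forced to take $\gamma_i$ for $i=1,\dots,m-1$ in turn, and then no color is left for $x_m$.

Now delete a vertex $x_r$. Give $x_i$ the color $\gamma_i$ if $i<r$, and the color $\gamma_{i-1}$ if $i>r$. Suppose that $x_i$ and $x_j$, with $i<j$, get the same color. If they are on the same side of $x_r$, then $b_i=b_j$. Otherwise $i<j-1$ and $b_i=b_{j-1}$. In both cases they are non-adjacent by (T2).
\end{proof}

\section{$P_t$-free threads}\label{sec:Pt}

The \emph{half graph} of height $s$ has vertices $a_1,\dots,a_s,c_1,\dots,c_s$, and its edges are the pairs $a_ic_j$ with $j\le i$. The \emph{corona} of $K_{s,s}$ is obtained by attaching a pendant vertex to every vertex of $K_{s,s}$. The goal of this section is the following.

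\begin{lemma}\label{lem:Pt}
For all $k$, $s$ and $t$, every sufficiently long $P_t$-free $k$-thread contains the half graph of height $s$ or the corona of $K_{s,s}$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:Pt}}

Suppose not. By Lemma~\ref{lem:recurrent}, there is a recurrent infinite $k$-thread containing none of the three graphs. If $u\to v$, then sampling $(v,u,v,u,\dots)$ gives the half graph. So $e$ is symmetric.

\begin{claim}\label{clm:edge}
There are directions $u$ and $v$ with $e(u,v)=1$.
\end{claim}

\begin{proof}
For $i<j$, let $R_{i,j}$ be a shortest path from $x_i$ to $x_j$ in the segment $x_i,\dots,x_j$. It has fewer than $t$ vertices. By Ramsey's theorem for quadruples, there are $i_1<i_2<\cdots$ such that the paths $R_n=R_{i_n,i_{n+1}}$ satisfy one of the following.
\begin{itemize}
\item $R_n$ is anticomplete to $R_{n'}$ whenever $n'\ge n+2$.
\item For some fixed $p$ and $p'$, the $p$th vertex of $R_n$ is adjacent to the $p'$th vertex of $R_{n'}$ whenever $n'\ge n+2$.
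\end{itemize}
In the first case the union of the $R_n$ induces an infinite connected graph with finite degrees. Such a graph contains $P_t$, a contradiction. In the second case take $u$ concentrated on the $p$th vertices and $v$ concentrated on the $p'$th vertices.
\end{proof}

Fix such $u$ and $v$, and put $M(i,j)=e(u+i,v+j)$ for $i,j\in\mathbb Z$.

\begin{claim}\label{clm:block}
If three entries of a $2\times2$ block of consecutive rows and columns of $M$ are $0$, then so is the fourth.
\end{claim}

\begin{proof}
Suppose that $M(i,j)=1$ and $M(i',j)=M(i,j')=M(i',j')=0$, where $|i-i'|=|j-j'|=1$. Sample each of $u+i$ and $v+j$ a total of $s$ times. With each sampled vertex, take also the adjacent vertex next to it on the thread that has type $u+i'$ or $v+j'$, respectively. By~\eqref{eq:color} and the symmetry of $e$, these $4s$ vertices induce the corona of $K_{s,s}$.
\end{proof}

By recurrence, there are $i$ and $j$ with $b(u+i+r)=b(v+j+r)$ for $0\le r<\ell$. Consider the $\ell\times\ell$ block of $M$ with first entry $M(i,j)$. By~\eqref{eq:color} and symmetry, its main diagonal and the two diagonals next to it are zero. Applying Claim~\ref{clm:block} one diagonal at a time shows that the whole block is zero.

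Suppose that a row of $M$ is zero in $\ell$ consecutive columns. Each neighboring row has a zero in one of these columns, by~\eqref{eq:color} and the choice of $\ell$. By Claim~\ref{clm:block}, it is then zero in all of them. Hence $\ell$ consecutive columns of $M$ are entirely zero. The same argument with rows and columns exchanged shows that $M$ is zero everywhere. This contradicts $M(0,0)=1$ and proves Lemma~\ref{lem:Pt}.\qed

\section{$P_5$-free threads}\label{sec:P5}

The goal of this section is the following.

\begin{lemma}\label{lem:P5}
For all $k$ and all $q\ge3$, every sufficiently long $P_5$-free $k$-thread contains $Q_q$.
\end{lemma}

We first show that if $Q_q$ is absent, then the relation $\to$ has period four. From this we obtain a thread whose vertices fall into four cyclically ordered classes, and in that thread we find $Q_q$.

\subsection{Proof of Lemma~\ref{lem:P5}}

Claims~\ref{clm:arrows} and~\ref{clm:period} hold in every infinite $(P_5,Q_q)$-free thread, with any finite number of colors.

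\begin{claim}\label{clm:arrows}
\begin{enumerate}[(a)]
\item If $u_0\to u_1\to u_2$, then $e(u_0,u_2)=e(u_2,u_0)=1$.
\item If $u_0\to u_1\to u_2\to u_3$, then $u_3\to u_0$.
\item If $u_0\to u_1\to u_2\to u_3\to u_4$, then $e(u_0,u_4)=0$.
\end{enumerate}
\end{claim}

\begin{proof}
If $e(u_2,u_0)=0$, sample $(u_1,u_2,u_1,u_0,u_1)$; then $w_1,w_4,w_3,w_2,w_5$ is a $P_5$. So $e(u_2,u_0)=1$. If $e(u_0,u_2)=0$, sample $(u_1,u_2,u_0,u_2,u_1)$; then $w_1,w_3,w_2,w_5,w_4$ is a $P_5$. This proves~(a).

In the situation of (b), suppose that $e(u_0,u_3)=0$ and sample $(u_0,u_1,u_0,u_2,u_3)$. By (a), $w_1,w_4,w_3,w_2,w_5$ is a $P_5$. So $e(u_0,u_3)=1$.

For the remaining assertions we embed $Q_q$ as follows. Split $\{0,\dots,3q+1\}$ into consecutive intervals $I_0,I_1,\dots$ of size at most $q$, so that all but the first and the last have size at least $q-1$. In $Q_q$ each interval is stable, and non-consecutive intervals are complete to each other. For each $i\in I_r$ sample a vertex of type $u_r$. Do this in increasing order of $\tau(i)=rq-i$, with the larger $r$ first in case of a tie.

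The vertices sampled for $i\in I_r$ and $j\in I_{r+1}$ are adjacent exactly when $\tau(j)\le\tau(i)$, that is, when $j-i\ge q$. By (a), the vertices for $I_r$ are complete to those for $I_{r+2}$. So the sample induces $Q_q$, provided that the vertices for $I_r$ are complete to those for $I_{r'}$ whenever $r'\ge r+3$.

If $e(u_3,u_0)=1$ in (b), this holds for the intervals
\[
[0,q-1],\quad[q,2q-1],\quad[2q,3q-1],\quad[3q,3q+1].
\]
Hence $e(u_3,u_0)=0$, which proves (b).

If $e(u_0,u_4)=1$ in (c), use the intervals
\[
[0,1],\quad[2,q],\quad[q+1,2q-1],\quad[2q,3q-2],\quad[3q-1,3q+1].
\]
We have $\tau\le0$ on $I_0$, $\tau\le q-2$ on $I_1$, $\tau\ge2$ on $I_3$, and $\tau\ge q-1$ on $I_4$. Thus $I_0$ is sampled before $I_3\cup I_4$, and $I_1$ before $I_4$. Since $e(u_0,u_3)=e(u_1,u_4)=e(u_0,u_4)=1$, we get $Q_q$ again. This proves~(c).
\end{proof}

\begin{claim}\label{clm:period}
If $v_m\to v_{m+1}$ for all $m\in\mathbb Z$, then $e(v_i,v_j)=1$ if and only if $j-i\equiv2$ or $3\pmod 4$.
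\end{claim}

\begin{proof}
Suppose that $u_0\to u_1\to\dots\to u_5$. Claim~\ref{clm:arrows}(b) gives $u_5\to u_2\to u_3\to u_0$, and a further application gives $u_0\to u_5$. So every walk of length at least five can be shortened by four.

We also have $v_m\to v_{m-3}$ for all $m$. Hence there is a walk from $v_i$ to $v_j$ whose length is in $\{1,2,3,4\}$ and is congruent to $j-i$ modulo $4$. The assertion now follows from the definition of $\to$ and Claim~\ref{clm:arrows}.
\end{proof}

Suppose now that Lemma~\ref{lem:P5} is false. By Lemma~\ref{lem:recurrent}, there is a recurrent infinite $(P_5,Q_q)$-free $k$-thread $X$. Fix a direction $u$ of $X$. Split $\mathbb Z$ into intervals, called \emph{runs}, by cutting between $j$ and $j+1$ exactly when $u+j\to u+j+1$.

\begin{claim}\label{clm:runs}
If $i$ and $j$ are in the same run, then $e(v,u+i)=e(v,u+j)$ and $e(u+i,v)=e(u+j,v)$ for every direction $v$. Moreover, every run has fewer than $\ell$ elements.
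\end{claim}

\begin{proof}
For the first assertion we may assume that $j=i+1$. Put $w=u+i$. Then $e$ is zero on all pairs from $\{w,w+1\}$. Sampling $w$ twice, together with the next vertex each time, gives two anticomplete edges. If the assertion fails, then a vertex of type $v$, sampled before both or after both, is adjacent to exactly one end of each edge. This is a $P_5$.

If a run has $\ell$ elements, then by the first assertion, sampling gives two anticomplete segments $W$ and $W'$ on $\ell$ vertices each. Let $y_1,\dots,y_r$ be the interior of a shortest path from $W$ to $W'$ in $X$. The vertex $y_1$ has a neighbor in $W$. It also has a non-neighbor there, namely a vertex of its own color. So $y_1$ is adjacent to exactly one end of some edge of $W$. The same holds for $y_r$ and $W'$. These two edges and $y_1,\dots,y_r$ induce a path on at least five vertices, a contradiction.
\end{proof}

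Number the runs consecutively by the integers, and let the \emph{class} of $j$ be the number of its run modulo $4$. By Claims~\ref{clm:period} and~\ref{clm:runs}, $e(u+i,u+j)=1$ exactly when the class of $j$ minus the class of $i$ is $2$ or $3$.

Let $Z$ be the graph with vertices $z_j$, $j\in\mathbb Z$, in which $z_i$ and $z_j$ are adjacent if $x_{n+i}$ and $x_{n+j}$ are adjacent for $u$-almost all $n$. Give $z_j$ the color $b(u+j)$ and the class of $j$. Then $Z$ satisfies (T1) and (T2).

By Lemma~\ref{lem:sample}, any finite part of $Z$ has a copy in $X$. We may also add to this copy further vertices of prescribed classes, in a prescribed order, each coming before or after the whole copy. Two vertices, at least one of which is added, are adjacent exactly when the class of the later minus the class of the earlier is $2$ or $3$.

\begin{claim}\label{clm:classes}
In $Z$ the following hold for every $r\in\mathbb Z_4$.
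\begin{enumerate}[(a)]
\item Class $r$ is complete to class $r+2$.
\item Adjacent vertices of class $r$ have the same neighbors in classes $r-1$ and $r+1$.
\item The neighborhoods in class $r+1$ of the vertices of class $r$ are linearly ordered by inclusion.
\end{enumerate}
\end{claim}

\begin{proof}
We may assume that $r=0$. Suppose that $z$ of class $0$ is non-adjacent to $z'$ of class $2$. Add $f_1,f_2,f_3$ of classes $0,1,2$, in this order, after the copy. Then $z,f_3,f_1,z',f_2$ is a $P_5$. This proves~(a).

Let $z$ and $z'$ be adjacent and of class $0$, and let $y$ be adjacent to $z$ but not to $z'$. If $y$ has class $3$, add $f_1,f_2$ of classes $1,0$, in this order, after the copy. If $y$ has class $1$, add $f_2,f_1$ of classes $0,3$, in this order, before the copy. In both cases $z',z,y,f_1,f_2$ is a $P_5$. This proves~(b).

If (c) fails, there are edges $zy$ and $z'y'$ and non-edges $zy'$ and $z'y$, with $z,z'$ of class $0$ and $y,y'$ of class $1$. By (b), $zz'$ and $yy'$ are non-edges. Add $f$ of class $0$ after the copy. Then $z,y,f,y',z'$ is a $P_5$.
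\end{proof}

For $m\ge1$, let $y_m$ be the last vertex of the $m$th run of $Z$. As its new color, take the pair consisting of its color and its class. By Claim~\ref{clm:classes}(b), all vertices of a run have the same neighbors in the preceding class. It follows that $y_1,y_2,\dots$ induce a $4k$-thread.

Apply Lemma~\ref{lem:recurrent} to the finite segments of this thread. We get a recurrent $(P_5,Q_q)$-free thread $Y$ in which the color of a vertex determines its class, and the class increases by one at each step. Claim~\ref{clm:classes} holds in $Y$, since a violation would involve only finitely many vertices. From now on, directions and $e$ refer to $Y$. An \emph{out-neighbor} of a vertex of class $r$ is a neighbor of class $r+1$.

\begin{claim}\label{clm:finite}
Only finitely many vertices of $Y$ have infinitely many out-neighbors.
\end{claim}

\begin{proof}
First we show that $w\to w+1$ for every direction $w$. Sample $w$ twice, obtaining vertices $y$ and then $z$, and let $y'$ and $z'$ be their successors on the thread. Since $yy'$ and $zz'$ are edges and $yz'$ is not, Claim~\ref{clm:classes}(c) shows that $zy'$ is an edge. So $e(w+1,w)=1$. Consequently Claim~\ref{clm:period} applies to the translates of any direction.

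Suppose that infinitely many vertices of some class $r$ have infinitely many out-neighbors, and let $v$ be a direction concentrated on these vertices. Their sets of out-neighbors are infinite and linearly ordered by inclusion, so some direction $w$ contains all these sets. Then $w$ has class $r+1$, and $e(v,w)=1$.

By recurrence, some translate $w'=w+j$ has the color of $v$. It has class $r$, so $j\equiv-1\pmod4$. Now $e(v,w'+1)=0$ by~\eqref{eq:color}, while $e(w'+1,w')=1$ and $e(w',w)=0$ by Claim~\ref{clm:period}. Sample $(v,w'+1,w',w)$. The first vertex is adjacent to the fourth and not to the second. The third is adjacent to the second and not to the fourth. This contradicts Claim~\ref{clm:classes}(c).
\end{proof}

Delete an initial segment of $Y$ containing all vertices with infinitely many out-neighbors. In what remains, draw an arc from each vertex to each of its out-neighbors. All out-degrees are finite, and the first vertex reaches all the others. So there is a shortest directed path $p_0,\dots,p_N$ with $N=4q+4$. Let $0<i<j<N$, and consider $j-i$ modulo $4$.
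\begin{itemize}
\item If $j-i\equiv1$, then $p_ip_j$ is an edge only for $j=i+1$, since the path is shortest.
\item If $j-i\equiv2$, then $p_ip_j$ is an edge by Claim~\ref{clm:classes}(a).
\item If $j-i\equiv3$, then $p_{i-1}p_i$ and $p_jp_{j+1}$ are edges and $p_{i-1}p_{j+1}$ is not. So $p_ip_j$ is an edge by Claim~\ref{clm:classes}(c).
\item If $j-i\equiv0$, then $p_ip_j$ is not an edge. Otherwise $p_ip_{j+1}$ would be an edge by Claim~\ref{clm:classes}(b).
\end{itemize}
Map the vertex $rq+c$ of $Q_q$, where $0\le c<q$, to $p_{4(q-c)+r}$. For vertices $rq+c<r'q+c'$, the indices of the images differ by $d=4(c-c')+r'-r$.

If $r'=r$, the images are non-adjacent, and if $r'=r+2$, they are adjacent. If $r'=r+1$, they are adjacent exactly when $d\le1$, that is, when $c'\ge c$. If $r'=r+3$, then $c'\le1$, so $d=-1$ or $d$ is positive and congruent to $3$, and they are adjacent. In all cases this agrees with $Q_q$. So $Y$ contains $Q_q$, a contradiction. This proves Lemma~\ref{lem:P5}.\qed

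\section{Necessity}\label{sec:nec}

In this section we prove two lemmas.

\begin{lemma}\label{lem:necP5}
Suppose that for every $k$ there are only finitely many $k$-vertex-critical $(2P_2,H)$-free graphs. Then $H$ is $(2P_2,C_5)$-free and is contained in $Q_q$ for some $q\ge3$.
\end{lemma}

\begin{lemma}\label{lem:necPt}
Suppose that the class of $(P_8,H)$-free graphs is tame, or that for every $k$ there are only finitely many $k$-vertex-critical $(P_{11},H)$-free graphs. Then $H$ is contained in some $B_s$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:necP5}}

For $k\ge4$ and $q\ge3$, let $K(k,q)$ be the graph on $\mathbb Z_{kq+1}$ in which two vertices are adjacent if their circular distance is at least $q$. These circular cliques appear, with a different labeling, in~\cite{HMRSV,CH}, and their antiholes are studied in~\cite{BC}. We verify the properties we need.

Every stable set lies among $q$ consecutive vertices, so $K(k,q)$ is not $k$-colorable. After one vertex is deleted, the rest splits into $k$ such stable sets. Hence $K(k,q)$ is $(k+1)$-vertex-critical.

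Each edge of the complement of $K(k,q)$ is a step of length less than $q$ around the circle. So each cycle of the complement has a winding number. A cycle of winding number zero lifts to the integers. If it has length at least four, then the two neighbors of its smallest vertex form a chord. A cycle of non-zero winding number has length greater than $k$. Therefore the complement has no induced cycle of length between $4$ and $k$. In particular, $K(k,q)$ is $2P_2$-free.

By the hypothesis, for every $k\ge4$ the graph $K(k,q)$ contains $H$ for all large $q$. Taking $k\ge|V(H)|$, we see that $\overline H$ has no induced cycle of length at least four. In particular, $H$ is $(2P_2,C_5)$-free.

Now take a copy of $H$ in $K(4,q)$. Suppose that every step from a vertex of $H$ to the next one around the circle has length less than $q$. Then $\overline H$ has a cycle of non-zero winding number. A shortest such cycle is induced, because a chord would split it into two shorter cycles whose winding numbers add up to its own. It has length at least five, a contradiction. So some step has length at least $q$, and $H$ lies among $3q+2$ consecutive vertices. These induce $Q_q$.\qed

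\subsection{Proof of Lemma~\ref{lem:necPt}}

Either hypothesis implies that of Lemma~\ref{lem:necP5}, so $H$ is $(2P_2,C_5)$-free.

\begin{claim}\label{clm:bip}
$H$ is bipartite.
\end{claim}

\begin{proof}
Odd cycles of length at least seven contain $2P_2$, so it suffices to show that $H$ has no triangle. Under the second hypothesis, this follows from a result of Zhou, Jooken, Shan, Goedgebeur and Huang~\cite{ZJSGH}: there are infinitely many $4$-vertex-critical $(P_{11},C_3)$-free graphs.

Under the first hypothesis, take a path $x_1,\dots,x_m$ and add all edges $x_ix_j$ with $i\equiv0$ and $j\equiv3\pmod6$. With colors given by the indices modulo $6$, this is a bipartite $6$-thread. An induced path that misses one of these two residue classes has at most five vertices. An induced path that meets both of them meets their union in a subpath on at most three vertices, and has at most two further vertices at each end. So the thread is $P_8$-free. By Lemma~\ref{lem:lists} and tameness, it contains $H$ for large $m$.
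\end{proof}

Let $F_1=K_{3,3}-e$. Let $F_2$ be $C_4$ with two pendant vertices attached to the same vertex. Let $F_3$ be the tree consisting of an edge with two pendant vertices attached to each end. We construct graphs $G_n$ that exclude all three.

Let $A=\{a_i,a_i':1\le i\le n\}$ induce the matching with edges $a_ia_i'$. Let $C=\{c_i,c_i':1\le i\le n\}$ induce the matching with edges $c_ic_i'$. Make $A$ complete to $C$, and add the following \emph{outer} vertices:
\begin{itemize}
\item two adjacent vertices $p$ and $p'$;
\item for $1\le i\le n$, a vertex $y_i$ adjacent to $a_i'$, $c_i$, $p$ and $p'$;
\item for $1\le i<n$, a vertex $z_i$ adjacent to $c_i'$, $a_{i+1}$, $p$ and $p'$;
\item a triangle $T$ complete to $\{a_1,p\}$, and a triangle $T'$ complete to $\{c_n',p'\}$.
\end{itemize}
There are no other edges. Note that the outer neighbors of any vertex of $A\cup C$ form a clique. Also, in $G_n\setminus\{p,p'\}$ the neighborhood of every outer vertex is a clique.

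\begin{claim}\label{clm:crit}
$G_n$ contains a $5$-vertex-critical graph on at least $n$ vertices.
\end{claim}

\begin{proof}
In a $4$-coloring we may assume that $A$ uses colors $1,2$ and $C$ uses colors $3,4$, with $a_1$ colored $1$ and $c_n'$ colored $3$. The triangles force color $1$ on $p$ and color $3$ on $p'$. Then for $i=1,2,\dots$ in turn, the vertices $a_i,a_i',y_i,c_i,c_i',z_i$ are forced to take the colors $1,2,4,3,4,2$. This gives $c_n'$ color $4$, a contradiction.

If some $y_j$ is deleted, use this pattern before $y_j$ and the pattern $2,1,2,4,3,4$ after it. This extends to a $4$-coloring of $G_n\setminus y_j$. So every induced subgraph of $G_n$ that is not $4$-colorable contains all of $y_1,\dots,y_n$.
\end{proof}

\begin{claim}\label{clm:free}
$G_n$ is $(P_{11},F_1,F_2,F_3)$-free, and $G_n\setminus\{p,p'\}$ is $P_6$-free.
\end{claim}

\begin{proof}
The interior of an induced path of $G_n\setminus\{p,p'\}$ lies in $A\cup C$. So the path has at most five vertices, and if it has five, then it meets both $A$ and $C$.

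Deleting $p$ and $p'$ from an induced path of $G_n$ leaves at most two subpaths, anticomplete to each other. If one of them has five vertices, then the other misses $A\cup C$ and has at most two. So the whole path has at most ten vertices.

No induced $C_4$ contains $p$, because the common neighbors of $p$ and any non-neighbor of $p$ form a clique. The same holds for $p'$. Hence every induced $C_4$ lies in $A\cup C$, and it has two non-adjacent vertices in each of $A$ and $C$.

Every vertex of $F_1$ is in an induced $C_4$. So a copy of $F_1$ would lie in $A\cup C$ and meet both sets, which is impossible since $\overline{F_1}$ is connected. In a copy of $F_2$, each pendant vertex has a non-neighbor in $A$ and one in $C$. So both pendant vertices are outer, and then they are adjacent, a contradiction.

Let $vw$ be the central edge of a copy of $F_3$. Then $v$ has two non-adjacent neighbors, different from $w$, that are non-adjacent to $w$. The same holds with $v$ and $w$ exchanged. This is impossible if $v$ or $w$ is some $y_i$ or $z_i$, or lies in $T\cup T'$. It is also impossible if $vw$ is $pp'$, $a_ia_i'$ or $c_ic_i'$. So we may assume that $v\in A$ and $w\in C$. The two pendant vertices at $v$ are not both outer, so one of them is in $C$. Likewise, one pendant vertex at $w$ is in $A$. These two vertices are adjacent, a contradiction.
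\end{proof}

Under the second hypothesis, Claims~\ref{clm:crit} and~\ref{clm:free} show that $G_n$ contains $H$ for large $n$. Under the first, note that $a_1,a_1',y_1,c_1,c_1',z_1,a_2,\dots,c_n'$, colored by position modulo $6$, is a $6$-thread. It is $P_6$-free, so by Lemma~\ref{lem:lists} it contains $H$ for large $n$. In both cases $H$ is $(F_1,F_2,F_3)$-free.

Since $H$ is $2P_2$-free, it has at most one component $D$ with an edge, and we may assume that $D$ exists. Suppose first that $D$ is a tree. Then it has diameter at most three. Being $F_3$-free, it is a star with at most one edge subdivided once, and so $H$ is contained in some $B_s$.

Now suppose that $D$ has a cycle, and let $K$ be the set of its vertices of degree at least two. Suppose that $x,y\in K$ are non-adjacent and on opposite sides of the bipartition. As $H$ is $2P_2$-free, $N(x)$ is complete to $N(y)$, and so $H$ contains $F_1$. Therefore $K$ induces a complete bipartite graph, with at least two vertices on each side.

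The other vertices of $D$ are pendant vertices attached to $K$. Two of them attached to the same side would give $2P_2$ or $F_2$. Hence $H$ is contained in some $B_s$.\qed

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:Pt} and~\ref{thm:P5}}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (a) implies (b). By Lemma~\ref{lem:lists}, (b) implies (c). By Lemma~\ref{lem:find}, (c) implies (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Pt}]
The graph $B_s$ is contained in the corona of $K_{2s,2s}$. It is also bipartite with linearly ordered neighborhoods on each side, and so it is contained in every sufficiently large half graph. By Lemma~\ref{lem:Pt}, the $(P_t,B_s)$-free $k$-threads have bounded length for every $k$. Theorem~\ref{thm:main} now gives the first assertion. The second follows from Lemma~\ref{lem:necPt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P5}]
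Every $2P_2$-free graph is $P_5$-free. So (c) implies (b) by Lemma~\ref{lem:P5} and Theorem~\ref{thm:main}, and (a) implies (c) by Lemma~\ref{lem:necP5}. Finally, (b) implies (a) by definition.
\end{proof}

\end{document}
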